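\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\tO}{\widetilde O}
\newcommand{\trho}{\widetilde\rho}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\tube}{tube}

\title[A short proof of Wang's theorem]
{A short proof of Wang's theorem on a complex rational homology six-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
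Wang constructed a compact, simply connected complex threefold with the
rational homology of the six-sphere and with $H_2\simeq H_3\simeq\Z/2$.
We give a short, self-contained proof of this theorem. The threefold is
built from a $\CC^*$-space over an elliptic surface, and we observe that
this space contains the affine quadric $SL_2(\CC)$ as the complement of
one smooth divisor. The fundamental group and the homology can then be
read off from winding numbers, without monodromy matrices,
specialization maps, or spectral sequences.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

How small can the homology of a compact complex manifold be? The extreme
case is a rational homology sphere. Albanese and
Milivojevi\'c~\cite{AM}, extending a theorem of Borel and
Serre~\cite{BS}, showed that its real dimension must be two or six.

Claude and Alp\"oge~\cite{AC} obtained a complex structure on $S^6$ from
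a family of two-tori over $\PP^1$. Engel~\cite{Engel} described this
family as a quotient of a $\CC^*$-bundle over a rational elliptic
surface. Other elliptic surfaces lead to further complex structures on
$S^6$~\cite{LR,ViaTwo}.

Wang~\cite{Wang} applied the method to a surface with singular fibers
$[IV^*,I_2,I_1,I_1]$, zero section $O$, and Mordell--Weil generator $P$.
The $\CC^*$-bundle of $\cO(P-O)$ is divided by a lift of translation by
$-6P$, scaled by a parameter $\lambda$. Three Mumford fillings and a
logarithmic transformation of multiplicity three complete the quotient
to a space $X_2(\lambda)$.

\begin{theorem}[{Wang \cite[Theorem~1.1]{Wang}}]\label{intro:main}
If $\lambda\ne0$ is small enough, then $X_2(\lambda)$ is a compact,
simply connected complex manifold of dimension three, and
\begin{equation}\label{intro:homology}
 H_k(X_2(\lambda);\Z)\simeq
 \begin{cases}
 \Z,&k=0,6,\\
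 \Z/2,&k=2,3,\\
 0,&k=1,4,5.
 \end{cases}
\end{equation}
\end{theorem}

The proof in \cite{Wang} determines the monodromy of the torus family,
the integral specialization maps at four fibers, and the differentials
of the Leray spectral sequence. For $S^6$ there are other approaches.
Viaclovsky~\cite{ViaLog} reduces $H_2$ to the cokernel of a $4\times4$
matrix, computed from the monodromy. Lupercio, Meersseman and Verjovsky
study the quotient by a circle action; see \cite[Section~4]{KLLMV}.

We reprove Theorem~\ref{intro:main}, including smoothness and
compactness, without computing the homology of any fiber. Outside two
fibers, the threefold is the quotient by $\Z$ of an open subset of a
smooth $\CC^*$-space $Y$. Two observations do the work. First, $Y$ is
the union of $SL_2(\CC)$ and one smooth divisor, so $\pi_1(Y)=1$ and
$H_2(Y)=\Z$. Second, the line bundle of this divisor descends to the
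quotient by a factor of automorphy, and winding numbers of this factor
give the relations in $H_2$. At the multiple fiber the factor is
homogeneous of degree $-6$ on a line bundle of order three, so it is a
square. This is the source of the torsion: its order is $6/3$.

Section~\ref{con:section} builds the pieces of the threefold, and
Section~\ref{main:section} assembles them. Section~\ref{cov:section}
studies the infinite cyclic cover. The fundamental group and the
homology follow in Sections~\ref{pi:section} and~\ref{hom:section}.
Appendix~\ref{app:elliptic} contains one intersection calculation on
the elliptic surface. Appendix~\ref{app:compare} matches our
definitions with those of \cite{Wang}. No result of that paper is used
in the proof. We do not treat its separate theorem on the
diffeomorphism type.

\subsection*{Acknowledgements}
The threefold is Wang's. The contraction estimate and the logarithmic
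gluing follow \cite{Engel,Wang}, and Lemma~\ref{con:functions} is a
version of their height calculation. The family of annuli in
Section~\ref{con:ranktwo} is that of Viaclovsky
\cite[Section~2]{ViaK3}, used here along a nodal curve; that paper also
works with an infinite cyclic cover. The presentation of $H_2$ by tubes
around special fibers appears in \cite{ViaLog}. A line bundle similar to
our $\mathcal L$ serves another purpose in \cite[Appendix~B]{Wang}. The
quadric is an instance of the Cox construction~\cite{ADHL}.

\section{Construction}\label{con:section}

Let $\Sigma_\CC\subset\PP^2\times\CC$ be the family of plane cubics
\[
 y^2=x^3-3(1+t)x+2+3t+2t^2,
\]
with zero section $O$ and section $P=(1,\sqrt2\,t)$. Let $D$ be the
divisor $P-O$. From now on, multiples in the group law are written
$[n]P$. The discriminant is a constant times $t^2(4t^2+8t+5)$. The
fibers over $0$ and $-1\pm i/2$ are irreducible nodal cubics, and the
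others are smooth. Fix $\alpha\in\{-1\pm i/2\}$ and put $q=t-\alpha$.

In the affine coordinates $u=x-1$ and $y_\pm=y\pm\sqrt2\,(t-3u/4)$, the
surface $A=\Sigma_\CC\setminus O$ is
\begin{equation}\label{con:affine}
 y_-y_+=u^2(u+\kappa),\qquad \kappa=15/8,
\end{equation}
and $P=\{u=y_-=0\}$. The origin $o$, which lies over $t=0$, is the only
singular point of $\Sigma_\CC$.

Near infinity put $t=r^{-3}$, $x'=r^2x$, $y'=r^3y$. This gives a family
\[
 \Sigma':\quad y'^2=x'^3-3r(1+r^3)x'+2+3r^3+2r^6
\]
over $\Delta=\{|r|<1/2\}$, whose fibers are smooth on a neighborhood of
the closed disc. The deck transformation is
$\rho(r,x',y')=(\omega^{-1}r,\omega x',y')$, where $\omega=e^{2\pi i/3}$.
We keep the names $O,P,D$ on $\Sigma'$. The central fiber $E$ is
$y'^2=x'^3+2$. It meets $O$ at its origin $O_E$ and $P$ at
$P_E=(0,\sqrt2)$, and
\begin{equation}\label{con:flex}
 \dv_E(y'-\sqrt2)=3(P_E-O_E).
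\end{equation}

\begin{lemma}\label{con:functions}
Translation by $[-6]P$ is an automorphism $\tau$ of both $\Sigma_\CC$
and $\Sigma'$, and it is the identity on $E$. There are rational
functions $g_1,g_2$ on $\Sigma_\CC$ and an integer $m$ such that
\[
\begin{aligned}
 \dv g_1&=D-\tau^*D,&\quad \dv g_2&=\tau^*O-O-6D
   &&\quad\text{on }\Sigma_\CC,\\
 \dv(qg_1)&=D-\tau^*D,&\quad \dv(r^{-m}g_2)&=\tau^*O-O-6D
   &&\quad\text{on }\Sigma'.
\end{aligned}
\]
\end{lemma}

See Appendix~\ref{app:elliptic} for the proof.

\subsection{The quadric and the rank-one fillings}

The sheaf $M=\cO(D)$ is a line bundle on $\Sigma_\CC\setminus\{o\}$ and
on $\Sigma'$. Let $M^\times$ be its bundle of nonzero vectors. To extend
$M^\times$ over $o$, consider the smooth quadric
\[
 V=\{(a,b,c,d)\in\CC^4: cd-ab=\kappa\}\simeq SL_2(\CC).
\]
Let $\CC^*$ act with weights $(-1,1,2,-2)$. By \eqref{con:affine}, the
formula $(u,y_-,y_+)=(ab,a^2c,b^2d)$ defines an invariant map $V\to A$.

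\begin{lemma}\label{con:quadric}
Over $A\setminus\{o\}$, the space $V$ is equivariantly isomorphic to
$M^\times$. Its fiber over $o$ is one orbit, with stabilizer $\{\pm1\}$.
\end{lemma}

\begin{proof}
Put $P^-=\{u=y_+=0\}$, so that $\dv_Au=P+P^-$ and $P\cap P^-=\{o\}$. The
preimages of $A\setminus P$ and $A\setminus P^-$ are $\{a\ne0\}$ and
$\{b\ne0\}$. They are trivial $\CC^*$-bundles, because the slices $a=1$
and $b=1$ are the images of the sections
\[
 e_1=(1,\,u,\,y_-,\,y_+/u^2),\qquad e_2=(u,\,1,\,y_-/u^2,\,y_+).
\]
These sections are regular since $y_\pm/u^2=(u+\kappa)/y_\mp$. The
action gives $e_1=u\cdot e_2$, which is also the relation between the
frames $1$ and $1/u$ of $M$ on the two open sets. The fiber over $o$ is
$\{a=b=0,\ cd=\kappa\}$.
\end{proof}

Glue $V$ to $M^\times$ by this isomorphism. We obtain a smooth threefold
$Y\to\Sigma_\CC$, on which $\CC^*$ acts with finite stabilizers. Let
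$Y_\alpha=\{q=0\}$ and $Y^*=Y\setminus Y_\alpha$. Let $Y'$ be $M^\times$
over $\Sigma'$, with fibers $Y'_r$ over $\Delta$. The map $\rho$ acts
naturally on $Y'$, and $(Y'\setminus Y'_0)/\langle\rho\rangle$ is the
part of $Y$ over $|t|>8$. In both $Y$ and $Y'$, write $\tO$ for the
preimage of $O$.

Multiplication by $g_1$ is an isomorphism $M\to\tau^*M$ on
$\Sigma_\CC\setminus\{o\}$. It defines an equivariant automorphism $G$
of $M^\times$ covering $\tau$. Since $\tau(o)=o$, the maps $G^{\pm1}$
take values in the closed subset $V$ of $\CC^4$ near the orbit over $o$.
They extend across this curve by Hartogs' theorem. For $\lambda\in\CC^*$
put
\[
 F=\lambda q\,G.
\]
This is an automorphism of $Y^*$. By Lemma~\ref{con:functions} it is
also an automorphism of $Y'$, where it commutes with $\rho$.

\begin{proposition}\label{con:open}
If $\lambda\ne0$ is small enough, then $\langle F\rangle$ acts freely
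and properly discontinuously on $Y^*$ and on $Y'$. The quotients are
proper over $\CC\setminus\{\alpha\}$ and $\Delta$, respectively.
\end{proposition}

\begin{proof}
On $Y'$, let $\|\cdot\|$ be a Hermitian norm that extends over the
closed disc. On $Y$, patch a Hermitian norm with the function
$|c|^{1/2}$ over a neighborhood of $o$. In both cases
$\|sv\|=|s|\,\|v\|$, and $\{\|v\|=1\}$ is proper over the surface. Near
$o$ this holds because $d=(u+\kappa)/c$, $a^2=y_-/c$, and $b^2=y_+/d$.

The ratio $\|Fv\|/\|v\|$ is $|\lambda|$ times a continuous function on
the surface, which vanishes only where $q=0$. For small $\lambda$ we
therefore have
\begin{equation}\label{con:contract}
 \|Fv\|\le\tfrac12\|v\|
\end{equation}
on $Y'$, and on $Y^*$ over $|t|\le9$. In these regions a compact set
meets only finitely many of its translates. Over a compact subset of the
base the ratio has a lower bound $\epsilon>0$, so every orbit meets the
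compact shell $\epsilon\le\|v\|\le1$. The assertions for $Y^*$ over
$|t|>8$ follow from those for $Y'$ on dividing by $\rho$.
\end{proof}

From now on $\lambda$ is this small. Let
\[
 p:Y^*\longrightarrow X^*=Y^*/\langle F\rangle
\]
be the quotient map. The manifold $X^*$ already contains the degenerate
fibers over $0$ and $\bar\alpha$. Only the fibers over $\alpha$ and
$\infty$ remain to be added.

\subsection{The rank-two filling}\label{con:ranktwo}

Over a small disc about $\alpha$, consider
\[
 Z=\{(v,w)\in M\oplus M^{-1}: vw=q\}.
\]
Its open subset $\{v\ne0\}$ is the part of $Y$ over the disc, and $F$
extends to an isomorphism
\[
 F:\{v\ne0\}\longrightarrow\{w\ne0\},\qquad
 (v,w)\longmapsto\bigl(\lambda q\,Gv,\ (\lambda Gv)^{-1}\bigr).
\]
Give $M^{-1}$ the norm for which $\|(\lambda Gv)^{-1}\|=1/\|v\|$. Where
$q\ne0$ we have $\|w\|=1/\|F^{-1}v\|$, so \eqref{con:contract} gives
$\|v\|\,\|w\|\le1/2$ on $Z$. The region
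\[
 K=\{(v,w)\in Z:\|v\|\le1,\ \|w\|\le1\}
\]
is thus bounded by two disjoint closed hypersurfaces, $\|v\|=1$ and
$\|w\|=1$. The map $F$ carries the first onto the second, and the outer
side of the first to the inner side of the second. Identifying them by
$F$ gives a complex space $K/F$, in which a neighborhood of $\|v\|=1$ in
$Z$ serves as a chart along the seam. Like $K$, it is Hausdorff and
proper over the disc. For $q\ne0$, the region $K$ is the fundamental
domain $\|v\|\le1\le\|F^{-1}v\|$, so $K/F$ extends $X^*$.

At the node of the cubic over $\alpha$, choose coordinates on
$\Sigma_\CC$ with $q=z_1z_2$. The only singularity of $K/F$ is the
ordinary double point $vw=z_1z_2$. Let $X_\alpha$ be either of its two
small resolutions, given by the closure of the graph of $[v:z_1]$ or of
$[v:z_2]$. Let $W\subset X_\alpha$ be the fiber over $\alpha$. Let
$Y_\alpha^\circ$ be the smooth locus of $Y_\alpha$. It is a
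$\CC^*$-bundle over $\CC^*$, hence connected.

\begin{lemma}\label{con:extend}
The map $p$ extends to a local biholomorphism $Y\to X^*\cup X_\alpha$.
Its image omits only the preimage of the cubic $\{v=w=0\}$. It maps
$Y_\alpha^\circ$ isomorphically onto the complement $W^\circ$ of a
compact curve in $W$.
\end{lemma}

\begin{proof}
Near a point of $Y_\alpha$, define $p$ by the inclusion in $K$ if
$\|v\|<1$, by $F$ if $\|v\|>1$, and by the chart along the seam if
$\|v\|=1$. The central fiber of $K$ is the union of the disc bundles
$\{w=0\}$ and $\{v=0\}$. The parts $\|v\|\le1$ and $\|v\|\ge1$ of
$Y_\alpha$ map bijectively onto these two bundles with their common zero
section removed. Hence $W\setminus W^\circ$ is the preimage of this zero
section and of the two discs over the node.
\end{proof}

\subsection{The logarithmic transformation}\label{con:log}

Since $M$ has degree zero on the fibers of $\Sigma'$, multiplicative
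uniformization gives
$Y'_r\simeq(\CC^*)^2/\langle(h_1(r),h_2(r))\rangle$. Here $h_1,h_2$ are
holomorphic, and the second coordinate is the fiber coordinate. Two
equivariant lifts of a translation of $\Sigma'_r$ differ by a scalar, so
every such lift is a translation of this group. The lifts therefore form
a holomorphic family of connected commutative Lie groups over $\Delta$,
on which $\rho$ acts by conjugation.

The map $F$ is a $\rho$-invariant section of this family. At $r=0$ it is
a scalar, because $\tau$ is the identity on $E$. Choose a logarithm of
this scalar. The exponential map of the family is a covering, so this
logarithm extends uniquely to a holomorphic section $\ell$ of the bundle
of Lie algebras with $\exp\ell=F$. As $\rho$ commutes with scalars,
uniqueness shows that $\ell$ is $\rho$-invariant. The flow
\[
 F^s=\exp(s\ell),\qquad s\in\CC,
\]
thus commutes with $\rho$ and with $\CC^*$. The image of $\ell$ in the
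Lie algebra of $\Sigma'_r$ vanishes at $r=0$, so
\begin{equation}\label{con:small}
 F^s\text{ covers a translation of }\Sigma'_r
 \text{ of size at most }\mathrm{const}\cdot|sr|
 \quad\text{for small }r.
\end{equation}
Put
\[
 \trho=\rho\,F^{1/3},\qquad
 \sigma(v)=F^{(\log r)/2\pi i}\,v\quad(v\in Y'_r,\ r\ne0).
\]
The map $\sigma$ depends on the branch of $\log r$.

\begin{proposition}\label{con:infinity}
The quotient $X_\infty=Y'/\langle\trho\rangle$ is a complex manifold,
proper over the disc $8<|t|\le\infty$. Its reduced fiber at infinity is
the smooth connected surface $B=Y'_0/\langle\trho\rangle$. The map
$\sigma$ identifies $X_\infty\setminus B$ with the part of $X^*$ over
$|t|>8$.
\end{proposition}

\begin{proof}
We have $\trho^{\,3}=F$. By Proposition~\ref{con:open}, the group
$\langle\trho\rangle\simeq\Z$ acts properly discontinuously with proper
quotient. It acts freely because it has no torsion.

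A change of the branch of $\log r$ changes $\sigma$ by an integral power
of $F$. Hence $\sigma$ induces an automorphism of
$(Y'\setminus Y'_0)/\langle F\rangle$. With
$\log(\omega^{-1}r)=\log r-2\pi i/3$ we get
\begin{equation}\label{con:conjugate}
 \sigma(\trho\,v)=\rho\,\sigma(v),
\end{equation}
so this automorphism identifies the quotients by $\trho$ and by $\rho$.
\end{proof}

\section{Main result}\label{main:section}

The manifolds $X^*$, $X_\alpha$, $X_\infty$ are proper over open sets
covering $\PP^1$, and we have identified them over the overlaps. Their
union
\[
 X=X^*\cup X_\alpha\cup X_\infty=X^*\sqcup W\sqcup B
\]
is therefore a compact connected complex manifold of dimension three.
Besides $\lambda$, we chose the point $\alpha$, a small resolution, and
a logarithm $\ell$.

\begin{theorem}\label{main:theorem}
For all small $\lambda\ne0$ and all these choices, $X$ is simply
connected and its homology is given by \eqref{intro:homology}.
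\end{theorem}

\begin{proposition}\label{main:compare}
For suitable choices, and a suitable constant factor in $g_1$, the
threefold $X$ is Wang's $X_2(\lambda)$.
\end{proposition}

Together these statements give Theorem~\ref{intro:main}. The next three
sections prove the theorem. The proposition is a comparison of
definitions, carried out in Appendix~\ref{app:compare}.

\section{The infinite cyclic cover}\label{cov:section}

All homology has integral coefficients. We write $\wind(f,\gamma)$ for
the winding number of a nowhere-zero function $f$ along a loop $\gamma$.

We use the Gysin sequence in the following form. Let $J$ be a closed
analytic surface in a connected smooth complex threefold $N$. Let
$C\subset J$ be a closed analytic subset of dimension at most one such
that $J^\circ=J\setminus C$ is smooth. Since $C$ has real codimension at
least four, removing it from $N$ changes neither $H_1$ nor $H_2$. The
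Thom isomorphism for the pair $(N\setminus C,N\setminus J)$ then gives
an exact sequence
\begin{equation}\label{cov:gysin}
 H_1(J^\circ)\xrightarrow{\tube}H_2(N\setminus J)\to H_2(N)\to
 H_0(J^\circ)\to H_1(N\setminus J)\to H_1(N).
\end{equation}
The tube over a loop is the torus of small normal circles along it. The
map to $H_0(J^\circ)$ records intersection numbers, and the next map
sends a point to its normal circle, or meridian. By general position,
$\pi_1(N\setminus J)\to\pi_1(N)$ is surjective.

\begin{lemma}\label{cov:Y}
The manifold $Y$ is simply connected. The winding number of $q$ is an
isomorphism $H_1(Y^*)\to\Z$, and intersection with $\tO$ gives an exact
sequence
\[
 H_1(Y_\alpha^\circ)\xrightarrow{\tube}H_2(Y^*)
 \xrightarrow{\ \cdot\,\tO\ }\Z\longrightarrow0.
\]
\end{lemma}

\begin{proof}
The surface $\tO$ is smooth and connected. Its complement
$V\simeq SL_2(\CC)$ is homotopy equivalent to $S^3$. Hence $\pi_1(Y)=1$,
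and \eqref{cov:gysin} shows that intersection with $\tO$ is an
isomorphism $H_2(Y)\to\Z$.

Now apply \eqref{cov:gysin} to $Y_\alpha\subset Y$. The meridian
generates $H_1(Y^*)$, and $q$ winds once along it. In particular it has
infinite order, so $H_2(Y^*)\to H_2(Y)$ is surjective.
\end{proof}

The covering $p:Y^*\to X^*$ defines a homomorphism
$\psi:\pi_1(X^*)\to\Z$ with kernel $\pi_1(Y^*)$: a loop has $\psi=n$ if
it lifts to a path from $v$ to $F^nv$. The exact sequence of chain
complexes
$0\to C_\bullet(Y^*)\xrightarrow{F-1}C_\bullet(Y^*)\to C_\bullet(X^*)\to0$
gives, as in \cite{Milnor}, an exact sequence
\begin{equation}\label{cov:milnor}
 H_2(Y^*)\xrightarrow{\ p_*\ }H_2(X^*)\xrightarrow{\ \partial\ }H_1(Y^*).
\end{equation}

Next we descend $\cO(\tO)$ to $X^*$. The constant $1$ is a meromorphic
section of $M$ with divisor $D$. Define a meromorphic function $a$ on
$M^\times$ by $a(v)\,v=1$. On $V$ it is the coordinate $a$. On both $Y$
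and $Y'$, it has weight $-1$ and its divisor is the preimage of $D$. Put
\[
 \theta=g_2a^6\ \text{ on }Y^*,\qquad
 \theta'=r^{-m}g_2a^6\ \text{ on }Y'.
\]
By Lemma~\ref{con:functions}, each has divisor $F^*\tO-\tO$.
Multiplication by $\theta$ is thus an isomorphism
$F^*\cO(\tO)\to\cO(\tO)$ on $Y^*$. It defines a line bundle $\mathcal L$
on $X^*$ with $p^*\mathcal L=\cO(\tO)$. For $z\in H_2(X^*)$ set
\[
 \xi(z)=\langle c_1(\mathcal L),z\rangle,\qquad
 \eta(z)=\wind(q,\partial z).
\]

\begin{lemma}\label{cov:coordinates}
The map $(\xi,\eta):H_2(X^*)\to\Z^2$ has kernel $\tube H_1(W^\circ)$,
and its image contains $(1,0)$.

Suppose that a torus $z$ in $X^*$ lifts to a cylinder in $Y^*$ running
from a loop $\delta$ to $F\delta$. Then $\eta(z)=\pm\wind(q,\delta)$. If
the cylinder misses $\tO$, then also $\xi(z)=\pm\wind(\theta,\delta)$.
\end{lemma}

\begin{proof}
By \eqref{cov:milnor} and Lemma~\ref{cov:Y}, the kernel of $\eta$ is
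$p_*H_2(Y^*)$. On this subgroup $\xi(p_*z)=z\cdot\tO$. So
Lemma~\ref{cov:Y} shows that $(1,0)$ is attained and that the common
kernel is $p_*\tube H_1(Y_\alpha^\circ)$. This equals
$\tube H_1(W^\circ)$ by Lemma~\ref{con:extend}.

For the torus, $\partial z=\pm[\delta]$ by the definition of $\partial$.
If the cylinder misses $\tO$, the section $1$ trivializes $\cO(\tO)$ on
it. The bundle $\mathcal L$ on the torus is then obtained by joining the
two ends with the clutching function $\theta|_\delta$.
\end{proof}

\section{The fundamental group}\label{pi:section}

\begin{proposition}\label{pi:trivial}
A meridian of $B$ has $\psi=1$, and $\pi_1(X)=1$.
\end{proposition}

\begin{proof}
A meridian of $B$ comes from a small loop in $Y'\setminus Y'_0$ along
which $\log r$ increases by $2\pi i$. The gluing map $\sigma$ turns it
into a path from a point $v$ to $Fv$, so $\psi=1$.

Hence $\pi_1(X^*)$ is generated by this meridian and $\pi_1(Y^*)$. The
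meridian bounds a disc in $X$. The group $\pi_1(Y^*)$ maps trivially to
$\pi_1(X)$, because $p$ extends to the simply connected manifold $Y$.
Since $\pi_1(X^*)\to\pi_1(X)$ is surjective, $\pi_1(X)=1$.
\end{proof}

\section{The integral homology}\label{hom:section}

\begin{lemma}\label{hom:square}
The restriction of $\theta'$ to $Y'_0$ is holomorphic and nowhere zero.
Its winding numbers along loops in $Y'_0$ form the group $2\Z$.
\end{lemma}

\begin{proof}
Since $\tau$ is the identity on $E$, the restriction of $r^{-m}g_2$ to
$E$ has divisor $-6(P_E-O_E)$. By \eqref{con:flex},
\[
 \theta'|_{Y'_0}=\mathrm{const}\cdot\zeta^2,\qquad
 \zeta=\frac{a^3}{y'-\sqrt2},
\]
and $\zeta$ has no zeros or poles on $Y'_0$. It winds $-3$ times along
an orbit of the unit circle, so its winding numbers form $\Z$ or $3\Z$.
In the second case $\zeta$ would have a holomorphic cube root,
necessarily of weight $-1$. This root would trivialize
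$M|_E=\cO(P_E-O_E)$, which is impossible as $P_E\ne O_E$.
\end{proof}

\begin{proposition}\label{hom:tubes}
The image of $\tube H_1(B)$ under $(\xi,\eta)$ is generated by $(2,0)$
and $(n,1)$ for some integer $n$.
\end{proposition}

\begin{proof}
The covering $Y'_0\to B$ is connected, with group $\langle\trho\rangle$.
So $H_1(B)$ is generated by the images of loops in $Y'_0$ and by one
loop $\beta$ that lifts to a path from a point to its image under
$\trho$.

A longitude of the tube over $\beta$ lifts to a path in
$Y'\setminus Y'_0$ from some $v$ to $\trho v$. After adding meridians,
we may assume that $\arg r$ changes by $-2\pi/3$ along it. By
\eqref{con:conjugate}, $\sigma$ takes it to a path from $\sigma(v)$ to
$\rho\sigma(v)$. This is a closed loop $\delta$ in $Y^*$, along which
$t=r^{-3}$ winds once, and hence so does $q$. As the meridian has
$\psi=1$, the tube lifts to a cylinder from $\delta$ to $F\delta$.
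Lemma~\ref{cov:coordinates} gives $\eta(\tube\beta)=\pm1$.

Now let $\gamma$ be a loop in $Y'_0$. We may assume that it misses the
fiber over $O_E$. It then misses both $\tO$ and $F^*\tO$. Extend it to a
smooth family of loops $\gamma_r$ in $Y'_r$, for small $r$. Since
$\epsilon\log\epsilon\to0$, it follows from \eqref{con:small} that for
small $\epsilon>0$ all the loops
\begin{equation}\label{hom:family}
 F^s\gamma_r,\qquad |r|\le\epsilon,\quad |s|\le|\log\epsilon|,
\end{equation}
miss $\tO$ and $F^*\tO$.

The tube over $\gamma$ is swept out by the $\gamma_r$ with
$|r|=\epsilon$. In $X^*$ it lifts to the cylinder formed by the loops
$\sigma(\gamma_r)$ with $0\le\arg r\le2\pi$, which runs from
$\delta=\sigma(\gamma_\epsilon)$ to $F\delta$. These loops belong to the
family \eqref{hom:family}, so the cylinder misses $\tO$. The same family
joins $\delta$ to $\gamma$ outside the divisor of $\theta'$. Since $r$
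is constant on $\delta$, Lemma~\ref{cov:coordinates} gives
\[
 \eta(\tube\gamma)=0,\qquad
 \xi(\tube\gamma)=\pm\wind(\theta,\delta)=\pm\wind(\theta',\gamma).
\]
By Lemma~\ref{hom:square}, these values of $\xi$ generate $2\Z$.
\end{proof}

\begin{lemma}\label{hom:euler}
The Euler characteristic of $X$ is $2$.
\end{lemma}

\begin{proof}
The unit circle in $\CC^*$ commutes with all the gluing maps, acting on
$K$ by $(sv,s^{-1}w)$. The action lifts to the small resolution, so the
circle acts on $X$. The Euler characteristic of a closed manifold with a
smooth circle action equals that of the fixed set~\cite{Kobayashi}.

The maps $Y\to X$ and $Y'\to X$ are equivariant local biholomorphisms,
and stabilizers in $Y$ and $Y'$ are finite. By Lemma~\ref{con:extend},
all fixed points therefore lie over the cubic $\{v=w=0\}$. Its smooth
part $\CC^*$ is fixed. The exceptional line $[v:z_i]$ over its node has
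exactly two fixed points. So the fixed set has Euler characteristic $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:theorem}]
By Proposition~\ref{pi:trivial}, $\pi_1(X)=1$. Apply \eqref{cov:gysin}
to $J=W\sqcup B$ in $X$, with $J^\circ=W^\circ\sqcup B$. The meridian of
$B$ has $\psi=1$. The meridian of $W^\circ$ lifts to a loop in $Y^*$, so
it has $\psi=0$, and $q$ winds once along it. The two meridians are thus
linearly independent in $H_1(X^*)$, and
\[
 H_2(X)\simeq\frac{H_2(X^*)}{\tube H_1(W^\circ)+\tube H_1(B)}.
\]
By Lemma~\ref{cov:coordinates} and Proposition~\ref{hom:tubes}, the map
$(\xi,\eta)$ is surjective and identifies this group with
\[
 \Z^2/\langle(2,0),(n,1)\rangle\simeq\Z/2.
\]
Poincar\'e duality and universal coefficients give $H_5\simeq H^1=0$ and
$H_4\simeq H^2=0$. Lemma~\ref{hom:euler} then forces $b_3=0$. Finally,
$H_3\simeq H^3\simeq\operatorname{Ext}(H_2,\Z)\simeq\Z/2$.
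\end{proof}

\appendix
\section{The elliptic surface}\label{app:elliptic}

Glue $\Sigma_\CC$ to $\Sigma'/\langle\rho\rangle$ to obtain a compact
surface $\Sigma\to\PP^1$ with irreducible fibers. The fixed points of
$\rho$ are isolated, so the fiber $\Sigma_\infty$ has multiplicity
three. The singularities of $\Sigma$ are quotient singularities. Hence
every divisor is $\mathbb Q$-Cartier and rational intersection numbers
are defined. At infinity they are one third of the corresponding numbers
on $\Sigma'$.

\begin{proof}[Proof of Lemma~\ref{con:functions}]
Let $R$ be the section $\{u=-\kappa,\ y_-=0\}$. The function $r^3y_-$
restricts to $y'-\sqrt2$ on $E$. With \eqref{con:affine}, this gives
\begin{equation}\label{app:divisor}
 \dv_\Sigma y_-=2P+R-3O-\Sigma_\infty.
\end{equation}
In particular $R=[-2]P$. Translation by $R$ extends to the relatively
minimal model over $\CC$~\cite{Miranda}, which is the blow-up of $o$. It
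takes $O$ to $R$, and both sections miss the exceptional curve. So it
preserves both components of the fiber over $0$ and descends to
$\Sigma_\CC$. Its cube is $\tau$. On the smooth family $\Sigma'$, the
translation $\tau$ commutes with $\rho$, and it is the identity on $E$
by \eqref{con:flex}. Thus $\tau$ acts on $\Sigma$.

The sections $P$ and $R$ miss $O$, and they meet each other only at
infinity. Near $P_E$, in the local coordinates $(r,x')$ of $\Sigma'$,
they are $x'=r^2$ and $x'=(1-\kappa)r^2$. Hence $P\cdot R=2/3$.
Intersecting \eqref{app:divisor} with $P$ and with $O$ gives
\[
 P^2=\tfrac16,\qquad O^2=-\tfrac13,\qquad\text{so}\qquad D^2=-\tfrac16.
\]

The divisors $D-\tau^*D$ and $\tau^*O-O-6D$ have degree zero and sum
zero on the generic fiber, so they are principal there. All finite
fibers are irreducible and principal on $\Sigma_\CC$. We can therefore
choose $g_1,g_2$ with
\[
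 \dv_\Sigma g_1=D-\tau^*D+\tfrac k3\Sigma_\infty,\qquad
 \dv_\Sigma g_2=\tau^*O-O-6D+\tfrac m3\Sigma_\infty,
\]
where the integers $k,m$ are the orders of $g_1,g_2$ along $E$. Then
\[
 D\cdot O=\tau^*D\cdot\tau^*O
 =\bigl(D+\tfrac k3\Sigma_\infty\bigr)\cdot
  \bigl(O+6D-\tfrac m3\Sigma_\infty\bigr)
 =D\cdot O+6D^2+\tfrac k3,
\]
so $k=3$. As $q=r^{-3}-\alpha$ has divisor $-3E$ on $\Sigma'$, all four
formulas follow.
\end{proof}

\section{Comparison with the toric models}\label{app:compare}

\begin{proof}[Proof of Proposition~\ref{main:compare}]
We go through the definitions in \cite[Section~2]{Wang}, where the
points $-1\pm i/2$ are labeled $\alpha_+,\alpha_-$ in some order. Take
$\alpha=\alpha_-$.

\emph{The open family.} Wang's surface $S$ is the minimal resolution of
$\Sigma$. The generator used there is $\lambda\Phi_0$, where $\Phi_0$ is
a lift of $\tau$ to $\cO_S(P-O)$ whose divisor is the fiber over
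$\alpha$. The divisor of $qG$ on $S$ differs from that fiber by a
divisor supported on the exceptional curves. The component groups have
orders two and three, so $\tau$ preserves each of these curves. The
difference therefore has degree zero on each, and it vanishes by
negative definiteness. After scaling $g_1$ we have $\Phi_0=qG$.

At a finite singular value, now let $q$ denote a local parameter. Wang
uses the Tate coordinate $z$, and a fiber coordinate $v$ in a frame of
$M$ that is regular and nonzero on the identity component. Over the
punctured disc, $M^\times$ is the quotient of $(\CC^*)^2$ by a period
$h$. Each filling is the quotient by $\langle h,F\rangle$ of a toric
threefold, specified by a polyhedral complex in the plane of valuations
of $(z,v)$. Let $\mathcal T$ be the toric surface with coordinates
$(z,q)$ and rays through $(k,1)$, $k\in\Z$. At $\alpha_\pm$ the period
$h$ has valuation $(1,0)$, and $M=(\mathcal T\times\CC)/\langle h\rangle$.

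\emph{The point $\alpha_+$.} The filling is
$(\mathcal T\times\CC^*)/\langle h,F\rangle$. This is
$Y/\langle F\rangle$.

\emph{The point $\alpha_-$.} Our space $Z$ is the quotient by $h$ of
$\{vw=q\}\subset\mathcal T\times\CC^2$. The latter is the toric
threefold of the row of unit squares $\R\times[0,1]$. The map $F$ has
valuation $(0,1)$ and identifies the bottom of the row with the top. So
$K/F$ is the periodic quotient for the square tiling of the plane. Wang
cuts each square along its antidiagonal, which gives one of the two
small resolutions.

\emph{The point $0$.} Here $h$ has valuation $(2,1)$. The filling is
$\widehat Y/\langle F\rangle$, where $\widehat Y$ is the quotient by $h$
of the toric threefold of the chain with vertices $(2k,k)$. The image in
$\widehat Y$ of the chart of the vertex $(0,0)$ is $M^\times$ over the
complement of $o$. What remains is the curve $v=v'=0$ in the chart of
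the edge from $(0,0)$ to $(2,1)$. This chart has coordinates
\[
 v\in\CC,\qquad v'=q/v\in\CC,\qquad v^2/z\in\CC^*.
\]
The functions $z$, $q^2/z$, $q$ embed a neighborhood of $o$ in $\CC^3$.
They are holomorphic on the chart and vanish together exactly on that
curve. Thus the preimages of a small neighborhood of $o$ in $\widehat Y$
and in $Y$ are isomorphic outside a curve in each. Hartogs' theorem,
applied to $a,b,c,d$ and to $v,v',(v^2/z)^{\pm1}$, extends the
isomorphism and its inverse. Hence $\widehat Y=Y$ over the disc.

\emph{The point $\infty$.} Wang twists the deck action on
$Y'/\langle F\rangle$ by $\ell_0/3$, where $\ell_0$ is an invariant
period with $\psi(\ell_0)=1$, that is, with $\exp\ell_0=F$. Since $\rho$
acts on the Lie algebra of $E$ by $\omega$, invariance forces the value
of $\ell_0$ at $r=0$ to be tangent to the scalars. So $\ell_0$ is one of
the logarithms of Section~\ref{con:log}. Wang also rescales $M$ by $r^2$
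on the punctured disc. In our notation, the twisted deck map and the
gluing map of \cite{Wang} are therefore
\[
 \omega^{-2}\rho\exp(\ell_0/3)\qquad\text{and}\qquad
 r^{-2}\exp\Bigl(\frac{\log r}{2\pi i}\,\ell_0\Bigr).
\]
These are $\trho$ and $\sigma$ for the flow
$F^s=e^{-4\pi is}\exp(s\ell_0)$, which comes from another choice of
logarithm.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
M.~Albanese and A.~Milivojevi\'c,
On the minimal sum of Betti numbers of an almost complex manifold,
\emph{Differential Geom. Appl.} \textbf{62} (2019), 101--108.

\bibitem{ADHL}
I.~Arzhantsev, U.~Derenthal, J.~Hausen, and A.~Laface,
\emph{Cox Rings}, Cambridge University Press, Cambridge, 2015.

\bibitem{BS}
A.~Borel and J.-P.~Serre,
Groupes de Lie et puissances r\'eduites de Steenrod,
\emph{Amer. J. Math.} \textbf{75} (1953), 409--448.

\bibitem{AC}
Claude and L.~Alp\"oge,
\emph{A compact complex threefold fibred by tori over the projective
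line, and the six-sphere}, manuscript, 2026.
\url{https://alpo.ge/s6.pdf}.

\bibitem{Engel}
P.~Engel, \emph{Complex structures on $S^6$}, arXiv:2609.38442, 2026.

\bibitem{KLLMV}
L.~Katzarkov, K.-S.~Lee, E.~Lupercio, L.~Meersseman, and A.~Verjovsky,
\emph{Motivic barcodes of complex six-spheres}, arXiv:2612.21197, 2026.

\bibitem{Kobayashi}
S.~Kobayashi, Fixed points of isometries,
\emph{Nagoya Math. J.} \textbf{13} (1958), 63--68.

\bibitem{LR}
W.~Liu and S.~Rollenske,
\emph{Yet another family of complex structures on $S^6$},
arXiv:2609.33826, 2026.

\bibitem{Milnor}
J.~Milnor, Infinite cyclic coverings, in \emph{Conference on the
Topology of Manifolds}, Prindle, Weber \& Schmidt, Boston, 1968,
115--133.

\bibitem{Miranda}
R.~Miranda, \emph{The Basic Theory of Elliptic Surfaces},
ETS Editrice, Pisa, 1989.

\bibitem{ViaTwo}
J.~Viaclovsky,
\emph{A two-parameter family of complex structures on $S^6$},
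arXiv:2609.33785, 2026.

\bibitem{ViaLog}
J.~Viaclovsky, \emph{Logarithmic transformations on the six-sphere},
arXiv:2610.39102, 2026.

\bibitem{ViaK3}
J.~Viaclovsky, \emph{K3 surfaces and the six-sphere},
arXiv:2612.35660, 2026.

\bibitem{Wang}
Z.~Wang, \emph{A complex structure on a rational homology six-sphere
with two-torsion}, arXiv:2609.11541, 2026.

\end{thebibliography}
\end{document}
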